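\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\title{A Short Proof of Shellability for Permutations\\ with a Fixed Number of Descents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pattern containment is a partial order on permutations. Smith proved that an interval of this poset is dual CL-shellable if its endpoints have equally many descents, by encoding permutations as words and applying Bj\"orner's theorem on subword order. We give a short proof from the definitions. Label each cover by the largest letter whose deletion produces it. Then listing the maximal chains by decreasing sum of labels is a shelling. The same argument yields the stronger property of dual EL-shellability. We also recover Smith's formula for the M\"obius function.

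\medskip\noindent
\emph{Keywords:} Permutation patterns, EL-shellability, M\"obius function.

\noindent\emph{MSC:} 05E45, 05A05.
\end{abstract}

\section{Introduction and Preliminaries}\label{sec:intro}

We write a \emph{permutation} $\pi$ as a sequence in which each of the letters $1,\ldots,|\pi|$ appears once. A subsequence of $\pi$ whose letters compare in the same way as those of $\sigma$ is an \emph{occurrence} of $\sigma$, and we put $\sigma\le\pi$ if there is one. This defines the \emph{pattern poset} $\mathcal{P}$. Let $\pi-x$ be the result of deleting the letter of value $x$ from $\pi$ and lowering all larger letters by one. For example, $35142-2=2413$. The permutations covered by $\pi$ are exactly those of the form $\pi-x$.

A \emph{descent} of $\pi$ is a place where a letter is immediately followed by a smaller one. Cutting $\pi$ at its descents divides it into increasing \emph{runs}, which we number $1,2,\ldots$ from the left. The runs of $35142$ are $35$, $14$ and $2$. We write $\mathcal{P}_k$ for the subposet of permutations with $k$ descents.

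For $\sigma<\pi$, the faces of the \emph{order complex} $\Delta(\sigma,\pi)$ are the chains lying strictly between $\sigma$ and $\pi$. We identify its facets with the maximal chains of the interval $[\sigma,\pi]$, and we always read these chains downwards. A \emph{shelling} is a list of the facets in which, for each facet $C$ after the first, the faces that $C$ shares with earlier facets form a pure complex of dimension $\dim C-1$. The interval is \emph{shellable} if such a list exists.

An \emph{EL-labelling} of a bounded poset assigns an integer to each cover so that every interval has exactly one maximal chain with strictly increasing labels, and the label sequence of this chain lexicographically precedes those of all the others \cite{Bjo80}. A \emph{CL-labelling} is the more general notion in which the label of a cover may depend on the chain leading to it \cite{BW83}. A poset is \emph{dual EL-shellable}, or \emph{dual CL-shellable}, if its dual has a labelling of the relevant kind. The first property implies the second by definition, and the converse is false \cite{Li19}. See \cite{Wac07} for background.

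Smith \cite{Smi16} proved that every interval of $\mathcal{P}_k$ is dual CL-shellable, and hence shellable. That proof has two stages. The first constructs an order isomorphism from $\mathcal{P}_k$ to a poset of words, by recording which run contains each letter. The second quotes Bj\"orner's theorem \cite{Bjo90} that intervals of subword order are dual CL-shellable. Bj\"orner's method embeds each element of a maximal chain in the top word and labels each step by the position vacated there, so the labels depend on the chain. The increasing chain is then identified by comparing embeddings with the rightmost one. Accounts and extensions of this method are given in \cite{SV06} and \cite[Section 7]{MS15}. Maximal chains of subwords were studied earlier by Viennot \cite{Vie83}. Bj\"orner and Stanley \cite[Section 6]{BS05} treat two-letter alphabets in terms of compositions, and Smith \cite{Smi17} approaches subword order through poset fibrations.

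Our proof uses neither the isomorphism nor Bj\"orner's theorem, and it involves no embeddings and no chain-dependent labels. We label a cover by the current value of the deleted letter. The key observation is that this label is the smallest letter whose run differs in the two permutations. It follows that the last step of a chain with decreasing labels can be read off from the two ends of the chain, so there is at most one such chain. Apart from this we need only the fact that two deletions can be performed in either order.

Several ingredients are borrowed. Recording the run of each letter is Smith's idea. Labelling by a canonically chosen deleted letter and exchanging consecutive deletions belong to Bj\"orner's method. Indeed, translated to words, our labels are a mirror image of his with the positions renumbered after each step. The passage from our lemmas to a shelling is the standard argument behind \cite{Bjo80}, which we give in full with sums in place of lexicographic order; Lacina \cite{Lac22} studies such non-lexicographic orders in general. What we add is the uniqueness argument just described and the resulting EL property, for which we know no earlier source.

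Section~\ref{sec:shell} contains the whole proof and relies on no outside result. In Section~\ref{sec:mob} we deduce the homotopy type and M\"obius function of the intervals, and in Section~\ref{sec:words} we recover both stages of the original proof.

\section{Shelling by Deleted Letters}\label{sec:shell}

Let $d_\tau(y)$ be the index of the run of $\tau$ that contains the letter $y$, and set $d_\tau(y)=0$ for $y>|\tau|$. Deleting a letter $x$ from $\tau\in\mathcal{P}_k$ leaves $k+1$ increasing pieces, one of which may be empty, so $\tau-x$ has at most $k$ descents. Hence an interval whose endpoints are in $\mathcal{P}_k$ lies entirely in $\mathcal{P}_k$. If $\tau-x$ still has $k$ descents, then the $k+1$ pieces must be its runs, and so
\begin{equation}\label{eq:del}
d_{\tau-x}(y)=\begin{cases} d_\tau(y), & \text{if } y<x,\\ d_\tau(y+1), & \text{if } y\ge x.\end{cases}
\end{equation}

\begin{defn}
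If $\tau$ covers $\rho$, then the \emph{label} of this cover is the largest $x$ such that $\tau-x=\rho$, and we write $\tau\xrightarrow{x}\rho$. The \emph{weight} of a maximal chain is the sum of its labels. The chain is \emph{decreasing} if its labels strictly decrease from top to bottom.
\end{defn}

\begin{lem}\label{lem:first}
If $\tau\xrightarrow{x}\rho$ in $\mathcal{P}_k$, then $x$ is the least positive integer at which $d_\tau$ and $d_\rho$ differ.
\end{lem}
\begin{proof}
By \eqref{eq:del} they agree below $x$. If they also agreed at $x$, then \eqref{eq:del} would give $d_\tau(x+1)=d_\tau(x)$. So $x+1$ would lie in the same run as $x$, and hence immediately follow it. Then $\tau-(x+1)=\tau-x$, contrary to the maximality of $x$.
\end{proof}

\begin{lem}\label{lem:unique}
An interval $[\sigma,\pi]$ of $\mathcal{P}_k$ has at most one decreasing maximal chain.
\end{lem}
\begin{proof}
Assume $\sigma<\pi$, and let $\tau\xrightarrow{x}\sigma$ be the last step of such a chain. All earlier labels exceed $x$, so $d_\tau$ agrees with $d_\pi$ on $1,\ldots,x$. By Lemma~\ref{lem:first}, $x$ is therefore the least positive integer at which $d_\pi$ and $d_\sigma$ differ. Moreover, $\tau$ is obtained from $\sigma$ by raising the letters $\ge x$ by one and inserting $x$ into run number $d_\pi(x)$, keeping that run increasing. Thus $\sigma$ and $\pi$ determine $\tau$, and we finish by induction applied to $[\tau,\pi]$.
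\end{proof}

\begin{lem}\label{lem:swap}
If $\alpha\xrightarrow{x}\beta\xrightarrow{y}\gamma$ with $x\le y$, then there is a chain $\alpha\to\beta'\to\gamma$ with a larger first label and a larger weight.
\end{lem}
\begin{proof}
The letter $y$ of $\beta$ comes from the letter $y+1$ of $\alpha$. So $\beta'=\alpha-(y+1)$ satisfies $\beta'-x=\gamma$, and the new labels are at least $y+1$ and at least $x$, respectively.
\end{proof}

\begin{thm}\label{thm:main}
Let $\sigma<\pi$ have the same number of descents.
\begin{enumerate}
\item Any list of the maximal chains of $[\sigma,\pi]$ in order of weakly decreasing weight is a shelling of $\Delta(\sigma,\pi)$.
\item The interval $[\sigma,\pi]$ is dual EL-shellable, and hence dual CL-shellable.
\end{enumerate}
\end{thm}
\begin{proof}
For the first part, given a maximal chain $C$, let $R(C)$ be the set of elements $\beta$ at which $C$ has steps $\alpha\xrightarrow{x}\beta\xrightarrow{y}\gamma$ with $x\le y$. We claim that for each face $F\subseteq C$,
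\begin{equation}\label{eq:old}
F\text{ lies in a chain listed before }C\quad\Longleftrightarrow\quad R(C)\not\subseteq F.
\end{equation}
If $\beta\in R(C)\setminus F$, then replacing $\beta$ as in Lemma~\ref{lem:swap} gives a heavier chain containing $F$. Now suppose $R(C)\subseteq F$, and let $C'$ be the first chain in the list that contains $F$. By what we have just shown, $R(C')\subseteq F$. So both $C$ and $C'$ are decreasing between any two consecutive elements of $F\cup\{\sigma,\pi\}$, and Lemma~\ref{lem:unique} gives $C=C'$. This proves \eqref{eq:old}. The maximal faces that $C$ shares with earlier facets are thus the sets $C\setminus\{\beta\}$ with $\beta\in R(C)$, so the list is a shelling.

For the second part, take any subinterval. By Lemma~\ref{lem:swap}, every maximal chain of it whose label sequence is lexicographically largest is decreasing. By Lemma~\ref{lem:unique}, there is only one such chain and no other maximal chain is decreasing. Hence the negatives of the labels form an EL-labelling of the dual of $[\sigma,\pi]$.
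\end{proof}

\begin{exmp}\label{ex:hex}
The complex $\Delta(213,142356)$ is a hexagon, and Theorem~\ref{thm:main} shells it as follows:
\[
\begin{array}{cc}
\text{chain} & \text{weight}\\
142356\xrightarrow{6}14235\xrightarrow{3}1324\xrightarrow{1}213 & 10\\
142356\xrightarrow{6}14235\xrightarrow{1}3124\xrightarrow{2}213 & 9\\
142356\xrightarrow{3}13245\xrightarrow{5}1324\xrightarrow{1}213 & 9\\
142356\xrightarrow{3}13245\xrightarrow{1}2134\xrightarrow{4}213 & 8\\
142356\xrightarrow{1}31245\xrightarrow{5}3124\xrightarrow{2}213 & 8\\
142356\xrightarrow{1}31245\xrightarrow{2}2134\xrightarrow{4}213 & 7
\end{array}
\]
\end{exmp}

Lemma~\ref{lem:swap} holds throughout $\mathcal{P}$, whereas Lemma~\ref{lem:unique} needs the hypothesis on descents. For example, the chains $3412\xrightarrow{4}312\xrightarrow{3}12$ and $3412\xrightarrow{2}231\xrightarrow{1}12$ are both decreasing.

\section{Homotopy Type and M\"obius Function}\label{sec:mob}

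We use two standard facts. A pure $d$-dimensional complex with a shelling is homotopy equivalent to a wedge of $d$-spheres, one for each facet whose proper faces all lie in earlier facets \cite[Section 3.1]{Wac07}. By Philip Hall's theorem, the M\"obius function $\mu(\sigma,\pi)$ is the reduced Euler characteristic of $\Delta(\sigma,\pi)$ \cite[Proposition 1.2.6]{Wac07}.

\begin{defn}
Cut $\pi$ into maximal segments of the form $a,a+1,\ldots,b$, where $a=b$ is allowed, and call these its \emph{adjacencies}. An occurrence of $\sigma$ in $\pi$ is \emph{normal} if every letter it omits is the first letter of an adjacency.
\end{defn}

Normal occurrences are the normal embeddings of \cite{Smi16}, where the following formula is derived from Bj\"orner's formula for words.

\begin{prop}\label{prop:mob}
Let $\sigma<\pi$ have the same number of descents, let $r=|\pi|-|\sigma|$, and let $N$ be the number of normal occurrences of $\sigma$ in $\pi$. Then $\Delta(\sigma,\pi)$ is homotopy equivalent to a wedge of $N$ spheres of dimension $r-2$, and $\mu(\sigma,\pi)=(-1)^rN$.
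\end{prop}
\begin{proof}
By \eqref{eq:old} and the two facts above, it suffices to show that exactly $N$ maximal chains have weakly increasing labels. A maximal chain is determined by its labels, so we count label sequences.

The substitution $z_i=x_i+i-1$ matches the sequences $x_1\le\cdots\le x_r$ of successive deletions taking $\pi$ to $\sigma$ with the sets $\{z_1<\cdots<z_r\}$ of letters omitted by occurrences of $\sigma$. Given such a sequence, let $\tau$ be the permutation reached after $i-1$ deletions. By \eqref{eq:del} and Lemma~\ref{lem:first}, $x_i$ is the label of the next step if and only if $d_\tau(x_i)\ne d_\tau(x_i+1)$. Repeated use of \eqref{eq:del} turns this condition into $d_\pi(z_i)\ne d_\pi(z_i+1)$, which says that $z_i$ is the last letter of an adjacency of $\pi$.

We are therefore counting the occurrences that omit only last letters of adjacencies. Omitting the first letter of an adjacency instead of the last leaves the same pattern, so there are $N$ of them.
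\end{proof}

In Example~\ref{ex:hex} the only weakly increasing label sequence is $1,2,4$. It omits the letters $1,3,6$ and corresponds to the normal occurrence $436$, which omits $1,2,5$. So $\mu(213,142356)=-1$.

\section{Relation to Subword Order}\label{sec:words}

In \emph{subword order} on words over the positive integers, $v\le w$ means that $v$ is a subsequence of $w$. Although we did not need Smith's isomorphism, we include it for completeness, with a condensed form of the proof in \cite{Smi16}. Let $\mathcal{W}_k$ be the poset of nonempty words over $\{1,\ldots,k+1\}$ that contain the subsequence $i+1,\,i$ for every $1\le i\le k$.

\begin{prop}[Smith]
The map $f(\tau)=d_\tau(1)\cdots d_\tau(|\tau|)$ is an order isomorphism from $\mathcal{P}_k$ to $\mathcal{W}_k$.
\end{prop}
\begin{proof}
Given a nonempty word $w$ over $\{1,\ldots,k+1\}$, let $L_i$ be the increasing list of positions of the letter $i$, and let $g(w)$ be the permutation $L_1\cdots L_{k+1}$. These lists are the runs of $g(w)$ exactly when they are nonempty and each ends above the start of the next, that is, when $w\in\mathcal{W}_k$. So $f$ is a bijection onto $\mathcal{W}_k$ with inverse $g$. By \eqref{eq:del}, each cover in $\mathcal{P}_k$ erases one letter of the word, so $f$ preserves order. If $v$ is the subsequence of $w$ on a set $S$ of positions, then the elements of $S$ form an occurrence of $g(v)$ in $g(w)$, so $g$ preserves order too.
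\end{proof}

Finally, Section~\ref{sec:shell} also proves Bj\"orner's theorem. For a word $w$, let $w-x$ be the result of erasing the letter in position $x$, and let $d_w(y)$ be the letter in position $y$, or $0$ if $y>|w|$. Then \eqref{eq:del} holds by definition. Lemma~\ref{lem:first} holds because erasing either of two equal neighbours gives the same word. In Lemma~\ref{lem:unique}, we recover $\tau$ by inserting the letter $d_\pi(x)$ into $\sigma$ at position $x$. Lemma~\ref{lem:swap} holds with positions in place of values, and the proof of Theorem~\ref{thm:main} is unchanged. Hence every interval of subword order is dual EL-shellable.

\end{document}
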